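\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eN}{\mathcal N}
\newcommand{\ii}{\boldsymbol i}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\whB}{\widehat B}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title[Central limits via B\'ezout's inequality]{Critical points of multidimensional random Fourier series: central limits via B\'ezout's inequality}
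\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolaescu proved that the number of critical points of a Gaussian Fourier series on $\bT^m$ obeys a central limit theorem, with positive limiting variance, in the white-noise limit. We give a short proof which treats cubes of every size and the whole torus at once. It rests on one estimate: a small perturbation of the series is unlikely to change the number of critical points in a cube whose side is about one wavelength. One choice of perturbation gives moment bounds, through B\'ezout's inequality, and another makes distant cubes independent. We use no Wiener chaos expansion, and we use the Kac--Rice formula only for means.
\end{abstract}

\maketitle
\tableofcontents

\section{The main results}

\subsection{By way of motivation}
Consider a real trigonometric polynomial
\[
T(x)=\sum_{k\in\bZ^m,\ |k|_\infty\le d}c_ke^{\ii\lan k,x\ran},\qquad x\in\bR^m,\quad d\ge1.
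\]
In the variables $z_j=e^{\ii x_j}$, the $m$ functions $(z_1\cdots z_m)^d\,\pa_{x_j}T$ are polynomials of degree at most $2md$. A nondegenerate critical point of $T$ gives a common zero of these polynomials at which their Jacobian matrix is invertible. B\'ezout's inequality \cite[\S12.3]{Ful} says that the number of isolated common zeros of $m$ polynomials on $\bC^m$ is at most the product of the degrees. Hence
\begin{equation}\label{bezout}
T\text{ has at most $(2md)^m$ nondegenerate critical points in }(-\pi,\pi)^m.
\end{equation}

Bounds of this kind, and Arnold's study of their sharpness, led Nicolaescu \cite{N} to a central limit theorem for the critical points of random Fourier series. They play no part in his proof. We will see that \eqref{bezout} can replace its most laborious step, the analysis of the two-point Kac--Rice density near the diagonal.

\subsection{The problem}
Fix $m\ge1$ and an even Schwartz function $W:\bR^m\to[0,\infty)$ which is not identically zero. The setting of \cite{N} is the radial case $W(\xi)=w(|\xi|)$, with $w$ an even Schwartz function on $\bR$. For $0<\hbar\le1$ define a random function on $\bT^m=\bR^m/\bZ^m$ by
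\begin{equation}\label{series}
X^\hbar(\theta)=\hbar^{m/2}\sum_{k\in\bZ^m}W(2\pi\hbar k)^{1/2}\bigl(A_k\cos2\pi\lan k,\theta\ran+A'_k\sin2\pi\lan k,\theta\ran\bigr),
\end{equation}
where the $A_k,A'_k$ are independent with law $\eN(0,1)$. Write $Z(f,B)$ for the number of critical points of a function $f$ in a set $B$. Let $\whB_L=[-L/2,L/2]^m$ and, for $r\in(0,1]$, let $B_r$ be the image of $\whB_r$ in $\bT^m$. In particular $B_1=\bT^m$. The problem is to describe the law of $Z(X^\hbar,B_r)$ as $\hbar\to0$.

\subsection{The spectral setup}
Define measures $\mu_\hbar$ and discrete subgroups $\Lambda_\hbar$ of $\bR^m$ by
\[
\mu_\hbar=\hbar^m\sum_{k\in\bZ^m}\delta_{2\pi\hbar k},\quad \Lambda_\hbar=\hbar^{-1}\bZ^m\quad(\hbar>0),\qquad
\mu_0=(2\pi)^{-m}d\xi,\quad\Lambda_0=\{0\}.
\]
For a Schwartz function $u$ put $\check u(x)=\int e^{\ii\lan\xi,x\ran}u\,d\mu_0$. The Poisson summation formula reads
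\begin{equation}\label{poisson}
\int e^{\ii\lan\xi,x\ran}u\,d\mu_\hbar=\sum_{\nu\in\Lambda_\hbar}\check u(x+\nu).
\end{equation}
At $x=0$ it gives
\begin{equation}\label{riemann}
\int u\,d\mu_\hbar=\int u\,d\mu_0+O(\hbar^\infty).
\end{equation}

Let $u\ge0$ be even, continuous and rapidly decreasing, and let $\hbar\in[0,1]$. We denote by $G^\hbar_u$ a centered stationary Gaussian function on $\bR^m$ with covariance
\[
\bE\bigl[G^\hbar_u(x)G^\hbar_u(y)\bigr]=\int e^{\ii\lan\xi,x-y\ran}u\,d\mu_\hbar.
\]
It has smooth sample paths, and $\bE|\pa^\alpha G^\hbar_u(x)|^2=\int\xi^{2\alpha}u\,d\mu_\hbar$. The integrals $\int(1+|\xi|)^{-m-1}d\mu_\hbar$ are bounded uniformly in $\hbar$. So, for any cube $B$, the Sobolev embedding $H^{j+m}(B)\subset C^j(B)$ yields
\begin{equation}\label{sobolev}
\bE\,\|G^\hbar_u\|^2_{C^j(B)}\le C_{j,B}\,\sup_\xi\,(1+|\xi|)^{2j+3m+1}u(\xi).
\end{equation}
The constant does not depend on $\hbar$, on $u$, or on the position of $B$.

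For $\hbar>0$ the function $Y^\hbar(x):=X^\hbar(\hbar x)$ has the law of $G^\hbar_W$. We set $Y^0:=G^0_W$. Its covariance is $V(x-y)$, where $V:=\check W$.

\subsection{Statements of the main results}

\begin{theorem}\label{th1}
There is $\hbar_0>0$ such that $\bE[Z(Y^\hbar,B)]=\bar Z_\hbar|B|$ for all $\hbar\in[0,\hbar_0]$ and all bounded Borel sets $B\subset\bR^m$, where
\[
\bar Z_\hbar=\bar Z_0+O(\hbar^\infty),\qquad
\bar Z_0=\frac{\bE\,|\det\nabla^2Y^0(0)|}{\sqrt{\det(-2\pi\nabla^2V(0))}}.
\]
\end{theorem}

\begin{theorem}\label{th2}
There is $S_0\in(0,\infty)$, depending only on $m$ and $W$, such that the following hold along any sequence of pairs $(\hbar,L)$ with
\begin{equation}\label{regime}
\hbar\ge0,\qquad\hbar\to0,\qquad L\to\infty,\qquad\hbar L\le1.\tag{$*$}
\end{equation}
\begin{enumerate}
\item[(i)] $\var[Z(Y^\hbar,\whB_L)]\sim S_0L^m$.
\item[(ii)] The variables $L^{-m/2}\bigl(Z(Y^\hbar,\whB_L)-\bE[Z(Y^\hbar,\whB_L)]\bigr)$ converge to $\eN(0,S_0)$, in law and with all their moments.
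\end{enumerate}
\end{theorem}

By Theorem \ref{th1}, almost surely $Y^\hbar$ has no critical point on the boundary of a given cube. Thus $Z(X^\hbar,B_r)=Z(Y^\hbar,\whB_{r/\hbar})$ a.s., even when $r=1$. The next statement is therefore the case $L=r/\hbar$ of the previous two.

\begin{theorem}\label{th3}
Let $r\in(0,1]$. As $\hbar\to0$,
\[
\bE[Z(X^\hbar,B_r)]=\hbar^{-m}\bigl(\bar Z_0r^m+O(\hbar^\infty)\bigr),\qquad
\var[Z(X^\hbar,B_r)]\sim S_0r^m\hbar^{-m},
\]
and $(\hbar/r)^{m/2}\bigl(Z(X^\hbar,B_r)-\bE[Z(X^\hbar,B_r)]\bigr)$ converges to $\eN(0,S_0)$, in law and with all its moments.
\end{theorem}

\begin{corollary}\label{cor}
Let $r\in(0,1]$, and let $\hbar_n\in(0,1]$ satisfy $\sum_n\hbar_n^a<\infty$ for some $a>0$. Then $\hbar_n^mZ(X^{\hbar_n},B_r)\to\bar Z_0r^m$ a.s.
\end{corollary}

\begin{proof}
Put $U_n=\hbar_n^mZ(X^{\hbar_n},B_r)$ and take an integer $q\ge a/m$. Theorem \ref{th3} gives $\bE U_n\to\bar Z_0r^m$ and $\bE|U_n-\bE U_n|^{2q}=O(\hbar_n^{mq})$. These moments are summable, so $U_n-\bE U_n\to0$ a.s.
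\end{proof}

\begin{remark}
These statements contain all the main results of \cite{N}, namely its Theorems 1.1--1.3 and 1.5 and its Corollary 1.4. Its first two theorems concern $L=2N_\hbar\le1/\hbar$ with $N_\hbar$ an integer. In that range $L^mO(\hbar^\infty)=O(\hbar^\infty)$, and the assertions about $Y^0$ are covered because \eqref{regime} allows $\hbar\equiv0$. Nonradial weights, the values $1/2<r<1$ and the convergence of moments need no extra argument.
\end{remark}

\subsection{Outline of proofs}
Cut $\whB_L$ into cells of side about $1$. A union bound shows that a perturbation of $Y^\hbar$ of size $O(R^{-\infty})$ changes the count in a cell with probability $O(R^{-\infty})$. This is Proposition \ref{key}, and we apply it to two perturbations.

The first replaces $Y^\hbar$ by a trigonometric polynomial of degree $R$. By \eqref{bezout}, the count in a cell then has bounded moments of every order (Lemma \ref{moments}). The second adds small Gaussian functions which cancel the correlation between two groups of cells at distance $R$. Joint cumulants of the counts then decay rapidly (Lemma \ref{decouple}).

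Summing over cells, we find that every cumulant of $Z(Y^\hbar,\whB_L)$ is $O(L^m)$, and that $L^{-m}$ times the variance has a limit $S_0$. This gives the central limit theorem. Finally, the mean count responds to a change in the variances of the Fourier coefficients, and the Cram\'er--Rao inequality converts this into $S_0>0$.

Apart from textbook analysis and probability, we quote three results: B\'ezout's inequality, the Kac--Rice formula for the mean, and the method of cumulants.

\subsection{Related results}
The proof in \cite{N} expands the count in Wiener chaos. It uses two-point Kac--Rice estimates, Arcones' inequality and the fourth moment theorem, and it draws on \cite{EL,Nvar,Nclt} for several steps. For a fixed field on $\bR^m$, that method was developed further by Aza\"is, Dalmao and Delmas \cite{ADD} and by Gass \cite{Gass}, who obtains a positive limiting variance without isotropy.

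The closest work to ours is that of Ancona, Gass, Letendre and Stecconi \cite{AGLS}. They prove the central limit theorem by the method of cumulants for general families with a stationary scaling limit. Their cumulant estimates come from Kac--Rice densities of every order, whose singularities are handled by Kergin interpolation. Finiteness of all moments of the count is due to Gass and Stecconi \cite{GS} and to Ancona and Letendre \cite{AL}. B\'ezout's theorem already appears in \cite{GS}, where it shows that these densities are integrable. For topological functionals of excursion sets there are also the martingale method of \cite{BMM} and the quasi-association method of \cite{McA}, the latter built on the covariance formula of \cite{BMR}. These papers allow less smoothness or slower decay of correlations than we do. Our contribution is a shorter and more elementary proof under the hypotheses of \cite{N}.

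Its ingredients have the following sources. Proposition \ref{key} is a quantitative Bulinskaya lemma of the kind used by Nazarov and Sodin \cite{NS}. Bounding the complexity of a smooth function by polynomial approximation, in terms of its distance to a discriminant, is an idea of Yomdin \cite{Yom}; see also Lerario and Stecconi \cite{LS}. Comparison with finitely dependent processes goes back to Malevich \cite{Mal} and Cuzick \cite{Cuz}, and Granville and Wigman \cite{GW} used it for trigonometric polynomials. In dimension one, Wang, Lu and Liu \cite{WLL} combine it with the fact that the two zero counts agree with high probability. Lemma \ref{decouple} adds noise instead of truncating a moving average, which avoids the possibly nonsmooth function $\sqrt W$. Decoupling by small perturbations is familiar in Gaussian percolation \cite{BG,Mui}.

Variance lower bounds obtained by perturbing the law of the field appear in \cite{BMM2}. The test variable in Subsection \ref{ss:pos} belongs to the second chaos, so our bound is a form of those in \cite{Nclt,Gass}. As in \cite{Gass}, it is positive because a nonzero polynomial cannot vanish on the support of $W$.

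\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{th1}}\label{ss:mean}
We use the following case of the Kac--Rice formula \cite[Thm.~6.2, Prop.~6.5]{AW}. If $F:\bR^m\to\bR^m$ is a stationary Gaussian field with $C^2$ paths and $F(0)$ has a density $p$, then the expected number of zeros of $F$ in a bounded Borel set $B$ is
\[
|B|\,p(0)\,\bE\bigl[\,|\det DF(0)|\ \big|\ F(0)=0\,\bigr].
\]

The gradient and the Hessian of $G^\hbar_u$ at a point are independent, because the third moments of the even measure $u\mu_\hbar$ vanish. Their covariance matrices form the pair
\[
\Sigma_\hbar(u):=\int\sigma\,u\,d\mu_\hbar,\qquad
\sigma(\xi):=\Bigl((\xi_i\xi_j)_{i,j},\ (\xi_i\xi_j\xi_k\xi_l)_{i\le j,\,k\le l}\Bigr).
\]
For a pair of positive definite matrices of these sizes set
\[
\Phi(\Sigma',\Sigma''):=\det(2\pi\Sigma')^{-1/2}\,\bE|\det H|,
\]
where $H$ is a random symmetric matrix with $(H_{ij})_{i\le j}\sim\eN(0,\Sigma'')$. The function $\Phi$ is positive. It is smooth, as we see by differentiating the Gaussian density of $H$ under the integral sign. Whenever $\Sigma_\hbar(u)$ is positive definite, the Kac--Rice formula gives
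\begin{equation}\label{KR}
\bE[Z(G^\hbar_u,B)]=|B|\,\Phi\bigl(\Sigma_\hbar(u)\bigr).
\end{equation}

The two matrices in $\Sigma_0(W)$ are Gram matrices of distinct monomials in $L^2(W\mu_0)$. They are positive definite because $W>0$ on a nonempty open set. The first equals $-\nabla^2V(0)$. By \eqref{riemann}, $\Sigma_\hbar(W)=\Sigma_0(W)+O(\hbar^\infty)$. We can therefore fix $\hbar_0\in(0,1]$ such that
\begin{equation}\label{nondeg}
\text{the eigenvalues of $\Sigma_\hbar(W)$ are bounded away from $0$ for $\hbar\in[0,\hbar_0]$.}
\end{equation}
Theorem \ref{th1} follows with $\bar Z_\hbar=\Phi(\Sigma_\hbar(W))$.\qed

\subsection{Stability of the number of critical points}
A \emph{cell} is a closed cube in $\bR^m$ with edges parallel to the axes and side length in $[1,2]$. From now on $\hbar\in[0,\hbar_0]$ and $Y=Y^\hbar$. Unless we say otherwise, constants are independent of $\hbar$ and of the cells involved.

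For a cell $Q$, let $\Delta_Q\subset C^2(Q)$ be the closed set of functions which have a degenerate critical point in $Q$ or a critical point on $\pa Q$. A function $f\notin\Delta_Q$ has finitely many critical points. By the inverse function theorem, each lies in a small ball where any function $C^2$-close to $f$ has exactly one critical point. Outside these balls $|\nabla f|$ is bounded away from zero. Hence
\begin{equation}\label{locconst}
Z(\cdot,Q)\text{ is locally constant on }C^2(Q)\setminus\Delta_Q.
\end{equation}

\begin{proposition}\label{key}
Let $Q$ be a cell. Then $Y\notin\Delta_Q$ a.s. Moreover, let $g_R$, $R\ge1$, be random elements of $C^2(Q)$, possibly dependent on $Y$, with $\bE\|g_R\|^2_{C^2(Q)}=O(R^{-\infty})$. Then, with probability $1-O(R^{-\infty})$,
\[
Y+g_R\notin\Delta_Q\qquad\text{and}\qquad Z(Y+g_R,Q)=Z(Y,Q).
\]
\end{proposition}

The proof is a union bound based on \eqref{sobolev} and \eqref{nondeg}. It is given in Appendix \ref{s:key}.

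For both applications we fix an even smooth function $\chi$ on $\bR^m$, equal to $1$ on $[-1,1]^m$ and compactly supported in $(-2,2)^m$.

\begin{lemma}\label{moments}
For every cell $Q$ we have $\bP[Z(Y,Q)>R]=O(R^{-\infty})$. In particular, $\|Z(Y,Q)\|_p\le C_p$ for every $p<\infty$.
\end{lemma}

\begin{proof}
By stationarity we may assume $Q\subset[-1,1]^m$. Expand $\chi Y$ in a Fourier series $\sum_kc_ke^{\ii\lan k,x\ran}$ on $[-\pi,\pi]^m$, and let $T_d$ be the sum of the terms with $|k|_\infty\le d$. Integration by parts gives $|c_k|\le C_j|k|^{-j}\|Y\|_{C^j([-2,2]^m)}$ for all $j$ and all $k\neq0$. So, for $j>m+2$,
\[
\|T_d-Y\|_{C^2(Q)}\le C_j\,d^{\,m+2-j}\,\|Y\|_{C^j([-2,2]^m)}.
\]
By \eqref{sobolev}, Proposition \ref{key} applies to $g_d=T_d-Y$. Thus, with probability $1-O(d^{-\infty})$, the polynomial $T_d$ has exactly $Z(Y,Q)$ critical points in $Q$, all nondegenerate. Now \eqref{bezout} gives $\bP[Z(Y,Q)>(2md)^m]=O(d^{-\infty})$.
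\end{proof}

\subsection{Cumulant estimates}\label{ss:cum}
The joint cumulant of random variables $U_1,\dots,U_p\in L^p$ is
\[
\kappa(U_1,\dots,U_p)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{b\in\pi}\bE\Bigl[\prod_{i\in b}U_i\Bigr],
\]
where $\pi$ runs over the partitions of $\{1,\dots,p\}$. It is multilinear, and it vanishes if the variables split into two nonempty groups independent of each other \cite[\S6.1]{JLR}. For $p=2$ it is the covariance. By H\"older's inequality,
\begin{equation}\label{holder}
|\kappa(U_1,\dots,U_p)|\le C_p\|U_1\|_p\cdots\|U_p\|_p.
\end{equation}
We write $\kappa_p(U)=\kappa(U,\dots,U)$.

\begin{lemma}\label{decouple}
Fix $p\ge2$. Let $Q_1,\dots,Q_p$ be cells and let $R\ge1$. Suppose that $\{1,\dots,p\}$ is the disjoint union of nonempty sets $I$ and $J$ such that
\[
|x-y+\nu|_\infty\ge R\qquad\text{for all }x\in\bigcup_{i\in I}Q_i,\quad y\in\bigcup_{j\in J}Q_j,\quad\nu\in\Lambda_\hbar.
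\]
Then $\kappa\bigl(Z(Y,Q_1),\dots,Z(Y,Q_p)\bigr)=O(R^{-\infty})$.
\end{lemma}

\begin{proof}
The function $V_R(x):=V(x)\chi(2x/R)$ vanishes for $|x|_\infty\ge R$ and equals $V$ for $|x|_\infty\le R/2$. Define $\tau$ by $\check\tau=V-V_R$. The function $V-V_R$ is real and even, and each of its Schwartz seminorms is $O(R^{-\infty})$. The same is then true of $\tau$.

Let $\tau_\pm=\max(\pm\tau,0)$. Take $G_\pm=G^\hbar_{\tau_\pm}$, independent of each other and of $Y$, and set
\[
Y'=Y+G_++G_-,\qquad Y''=Y-G_++G_-.
\]
Applying \eqref{poisson} to the Schwartz function $W-\tau$, we get
\[
\bE[Y'(x)Y''(y)]=\int e^{\ii\lan\xi,x-y\ran}(W-\tau_++\tau_-)\,d\mu_\hbar=\sum_{\nu\in\Lambda_\hbar}V_R(x-y+\nu).
\]
This is zero for $x,y$ as in the hypothesis. Since $Y'$ and $Y''$ are jointly Gaussian, the restriction of $Y'$ to $\bigcup_IQ_i$ is independent of the restriction of $Y''$ to $\bigcup_JQ_j$. Put
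\[
U_i=Z(Y,Q_i),\qquad
\widetilde U_i=\begin{cases}\min\bigl(Z(Y',Q_i),R\bigr),&i\in I,\\ \min\bigl(Z(Y'',Q_i),R\bigr),&i\in J.\end{cases}
\]
Then $\kappa(\widetilde U_1,\dots,\widetilde U_p)=0$.

By \eqref{sobolev}, $\bE\|G_\pm\|^2_{C^2(Q_i)}=O(R^{-\infty})$. Proposition \ref{key} and Lemma \ref{moments} therefore give $\bP[U_i\ne\widetilde U_i]=O(R^{-\infty})$, and so
\[
\|U_i-\widetilde U_i\|_p\le\|U_i+R\|_{2p}\;\bP[U_i\ne\widetilde U_i]^{1/(2p)}=O(R^{-\infty}).
\]
Replace $\widetilde U_i$ by $U_i$ in the cumulant, one index at a time. By multilinearity and \eqref{holder}, each replacement changes it by $O(R^{-\infty})$.
\end{proof}

Now let $L\ge1$ and $\hbar L\le1$. Put $n=\lfloor L\rfloor$, $s=L/n\in[1,2]$, $K=\{0,\dots,n-1\}^m$, and
\[
Q_k=s\bigl(k+[0,1]^m\bigr),\qquad Z_k=Z(Y,Q_k)\quad(k\in\bZ^m),\qquad \mathcal Z=\sum_{k\in K}Z_k.
\]
Almost surely no critical point lies on any $\pa Q_k$. Thus $\mathcal Z=Z(Y,[0,L]^m)$ a.s., and $\mathcal Z$ has the law of $Z(Y,\whB_L)$.

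Give $K$ the metric of the discrete torus, $\rho(k,l)=\max_j\min(|k_j-l_j|,\,n-|k_j-l_j|)$. For distinct $k,l\in K$ we have
\begin{equation}\label{dist}
|x-y+\nu|_\infty\ge\rho(k,l)-1\qquad(x\in Q_k,\ y\in Q_l,\ \nu\in\Lambda_\hbar).
\end{equation}
Indeed, if $\nu_j=0$ then $|x_j-y_j+\nu_j|\ge s(|k_j-l_j|-1)$. If $\nu_j\neq0$ then $|\nu_j|\ge L=sn$, so $|x_j-y_j+\nu_j|\ge s(n-|k_j-l_j|-1)$.

We claim that if $p\ge2$ and $\{k^1,\dots,k^p\}\subset K$ has $\rho$-diameter $D$, then
\begin{equation}\label{decay}
|\kappa(Z_{k^1},\dots,Z_{k^p})|\le C_{p,N}(1+D)^{-N}\qquad\text{for every }N.
\end{equation}
For $D<2p$ this follows from \eqref{holder} and Lemma \ref{moments}. Otherwise, order the points by their distance from one endpoint of a diameter. These distances run from $0$ to $D$, so two consecutive ones differ by at least $D/p$. Cutting there splits the points into two groups at $\rho$-distance at least $D/p$. By \eqref{dist}, Lemma \ref{decouple} applies with $R=D/p-1$, and this proves \eqref{decay}.

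At most $n^m(2D+1)^{m(p-1)}$ tuples in $K^p$ have diameter $D$. Summing \eqref{decay} over all tuples, we obtain
\begin{equation}\label{cumbound}
|\kappa_p(\mathcal Z)|\le C_pL^m\qquad(p\ge2).
\end{equation}

\subsection{Variance estimates}
Define
\[
c(a)=\cov\bigl[Z(Y^0,[0,1]^m),\,Z(Y^0,a+[0,1]^m)\bigr],\qquad S_0=\sum_{a\in\bZ^m}c(a).
\]
The series converges absolutely, by Lemmas \ref{moments} and \ref{decouple} with $\hbar=0$.

\begin{proposition}\label{variance}
Under \eqref{regime}, $L^{-m}\var[\mathcal Z]\to S_0$.
\end{proposition}

\begin{proof}
Fix $a\in\bZ^m$. We have $Z_a=Z(f,a+[0,1]^m)$, where $f(x)=Y^\hbar(sx)$. Since $\hbar\to0$ and $s\to1$, formula \eqref{poisson} shows that the covariance of $f$ tends pointwise to that of $Y^0$. On any fixed cube $B$, the quantity $\bE\|f\|^2_{C^3(B)}$ is bounded by \eqref{sobolev}, so the laws of $f$ are tight in $C^2(B)$. Hence $f\to Y^0$ in law in $C^2(B)$.

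By \eqref{locconst} and Proposition \ref{key}, the count in a cell is a.s.\ continuous at $Y^0$. Thus $(Z_0,Z_a)$ converges in law to the pair which defines $c(a)$. Lemma \ref{moments} gives uniform integrability, so
\begin{equation}\label{covlim}
\cov[Z_0,Z_a]\to c(a).
\end{equation}

Now fix an integer $D\ge1$ and split $\var[\mathcal Z]=\sum_{k,l\in K}\cov[Z_k,Z_l]$ into three parts.
\begin{itemize}
\item The pairs with $\rho(k,l)>D$ contribute $O(n^m/D)$, by \eqref{decay}.
\item If $\rho(k,l)\le D<|k-l|_\infty$, then $k$ is within $D$ of a face of $K$. There are $O_D(n^{m-1})$ such pairs, and each contributes $O(1)$.
\item Each $a$ with $|a|_\infty\le D$ equals $l-k$ for $n^m+O_D(n^{m-1})$ pairs. By stationarity each of them contributes $\cov[Z_0,Z_a]$.
\end{itemize}
Therefore
\[
n^{-m}\var[\mathcal Z]=\sum_{|a|_\infty\le D}\cov[Z_0,Z_a]+O_D(1/n)+O(1/D).
\]
Pass to the limit using \eqref{covlim} and $n\sim L$, and then let $D\to\infty$.
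\end{proof}

\subsection{Positivity of the limiting variance}\label{ss:pos}

\begin{proposition}\label{positive}
$S_0>0$.
\end{proposition}

\begin{proof}
By Proposition \ref{variance} we may compute $S_0$ with $\hbar>0$ and $L=1/\hbar$. Let $P_\hbar(\xi)$ be the derivative of $\Phi$ at the point $\Sigma_\hbar(W)$ in the direction $\sigma(\xi)$. It is an even polynomial in $\xi$ of degree at most $4$, and its coefficients tend to those of $P_0$ as $\hbar\to0$. The quadratic part of $P_0$ comes from the factor $\det(2\pi\Sigma')^{-1/2}$ in $\Phi$. It equals
\[
-\tfrac12\,\bar Z_0\,\bigl\lan(-\nabla^2V(0))^{-1}\xi,\xi\bigr\ran,
\]
so $P_0\ne0$. As $W>0$ on an open set, the even function $P_0W$ is not identically zero. Choose a real even $\phi\in C_c^\infty(\bR^m)$ with $\int P_0W\phi\,d\mu_0\ne0$.

Fix $\hbar$ and put $\phi_k=\phi(2\pi\hbar k)$. Only finitely many $\phi_k$ are nonzero. For small $|t|$, change the variance of $A_k$ and $A_k'$ in \eqref{series} from $1$ to $1+t\phi_k$. The new law of the coefficients has density
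\[
J_t=\prod_k\frac1{1+t\phi_k}\exp\Bigl(\frac{t\phi_k}{2(1+t\phi_k)}\bigl(A_k^2+A_k'^{\,2}\bigr)\Bigr)
\]
with respect to the old one, and under the new law $Y$ is distributed as $G^\hbar_{(1+t\phi)W}$. By \eqref{KR},
\[
\bE[\mathcal ZJ_t]=\hbar^{-m}\,\Phi\bigl(\Sigma_\hbar(W)+t\,\Sigma_\hbar(\phi W)\bigr).
\]
We may differentiate under the expectation. Indeed, $\mathcal Z\in L^2$, and for small $|t|$ the function $|\pa_tJ_t|$ is at most a constant, depending on $\hbar$, times $\exp\bigl(\frac18\sum_{\phi_k\ne0}(A_k^2+A_k'^{\,2})\bigr)\in L^2$. At $t=0$ we find
\[
\bE[\mathcal ZU]=\hbar^{-m}\int P_\hbar W\phi\,d\mu_\hbar,\qquad U:=\frac12\sum_k\phi_k\bigl(A_k^2+A_k'^{\,2}-2\bigr).
\]
Here $\bE U=0$ and $\bE U^2=\sum_k\phi_k^2=\hbar^{-m}\int\phi^2d\mu_\hbar$. The Cauchy--Schwarz inequality gives
\[
\Bigl(\int P_\hbar W\phi\,d\mu_\hbar\Bigr)^2\le\hbar^m\var[\mathcal Z]\int\phi^2\,d\mu_\hbar.
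\]
Let $\hbar\to0$. By \eqref{riemann} we get $0<\bigl(\int P_0W\phi\,d\mu_0\bigr)^2\le S_0\int\phi^2\,d\mu_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Propositions \ref{variance} and \ref{positive} give (i). Set $\zeta=L^{-m/2}(\mathcal Z-\bE\mathcal Z)$. Then $\kappa_1(\zeta)=0$ and $\kappa_2(\zeta)\to S_0$. For $p\ge3$, \eqref{cumbound} gives
\[
\kappa_p(\zeta)=L^{-pm/2}\kappa_p(\mathcal Z)=O(L^{m-pm/2})\to0.
\]
These limits are the cumulants of $\eN(0,S_0)$. Moments are polynomials in the cumulants, so every moment of $\zeta$ tends to the corresponding moment of $\eN(0,S_0)$. A normal law is determined by its moments, and convergence in law follows \cite[\S6.1]{JLR}. This proves (ii).\qed

\appendix

\section{Proof of Proposition \ref{key}}\label{s:key}

Let $\eta$ be the distance in $C^2(Q)$ from $Y$ to $\Delta_Q$.

\smallskip
\noindent{\bf Step 1.} We show that
\begin{equation}\label{small}
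\bP[\eta<\ve]\le C\ve^{1/(m+1)}\qquad(0<\ve\le1).
\end{equation}
For $(x,v)\in Q\times S^{m-1}$ set $F(x,v)=\bigl(\nabla Y(x),\nabla^2Y(x)v\bigr)\in\bR^{2m}$. The Gaussian vectors $F(x,v)$ and $\nabla Y(x)$ have densities bounded uniformly in $x$, $v$ and $\hbar$. Indeed, by \eqref{nondeg} there is $c>0$ such that, for all $a,b\in\bR^m$,
\[
\var\bigl[\lan a,\nabla Y(x)\ran+\lan b,\nabla^2Y(x)v\ran\bigr]\ge c\Bigl(|a|^2+\sum_{i,j}(b_iv_j+b_jv_i)^2\Bigr)\ge c\bigl(|a|^2+|b|^2\bigr).
\]

Fix an $\ve$-net of $Q\times S^{m-1}$ with $O(\ve^{1-2m})$ points and an $\ve$-net of $\pa Q$ with $O(\ve^{1-m})$ points. Suppose that $\eta<\ve$ and $\|Y\|_{C^3(Q)}\le M$, where $M\ge1$. By the definition of $\Delta_Q$, either $|F|\le C\ve$ somewhere on $Q\times S^{m-1}$, or $|\nabla Y|\le C\ve$ somewhere on $\pa Q$. Both maps are $CM$-Lipschitz. So either $|F|\le CM\ve$ at a point of the first net, or $|\nabla Y|\le CM\ve$ at a point of the second. A union bound, Markov's inequality and \eqref{sobolev} give
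\begin{align*}
\bP[\eta<\ve]&\le\bP\bigl[\|Y\|_{C^3(Q)}>M\bigr]+C\ve^{1-2m}(M\ve)^{2m}+C\ve^{1-m}(M\ve)^m\\
&\le C\bigl(M^{-2}+M^{2m}\ve\bigr).
\end{align*}
The choice $M=\ve^{-1/(2m+2)}$ proves \eqref{small}. In particular $\eta>0$ a.s., that is, $Y\notin\Delta_Q$ a.s.

\smallskip
\noindent{\bf Step 2.} The open ball in $C^2(Q)$ with center $Y$ and radius $\eta$ is connected and misses $\Delta_Q$. By \eqref{locconst}, $Z(\cdot,Q)$ is constant on it. The remaining conclusions therefore hold whenever $\|g_R\|_{C^2(Q)}<\eta$. For any $N\ge1$,
\[
\bP\bigl[\|g_R\|_{C^2(Q)}\ge\eta\bigr]\le\bP[\eta<R^{-N}]+R^{2N}\,\bE\|g_R\|^2_{C^2(Q)}\le C_NR^{-N/(m+1)}.
\]
Since $N$ is arbitrary, this probability is $O(R^{-\infty})$.\qed

\section*{Notation}
\begin{itemize}
\item $|x|$ and $|x|_\infty$ are the Euclidean and maximum norms on $\bR^m$, and $S^{m-1}$ is the unit sphere. $|B|$ is the Lebesgue measure of a set $B$, and $\ii=\sqrt{-1}$.
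\item $\nabla^2f$ is the Hessian of $f$, and $\|f\|_{C^j(B)}=\max_{|\alpha|\le j}\sup_B|\pa^\alpha f|$.
\item $\|U\|_p=(\bE|U|^p)^{1/p}$, and $\eN(0,S)$ is the centered normal law with variance, or covariance matrix, $S$.
\item Constants may depend on $m$, $W$ and $\chi$, and may change from line to line. Subscripts, as in $C_p$ or $O_D$, record further dependence.
\item $O(R^{-\infty})$ denotes a quantity bounded by $C_NR^{-N}$ for all $N$ and all $R\ge1$. Similarly, $O(\hbar^\infty)$ denotes a quantity which is $O(\hbar^N)$ as $\hbar\to0$, for every $N$.
\end{itemize}

\end{document}
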